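\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title{Hypercyclicity along difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Bonilla, Grosse-Erdmann, L\'opez-Mart\'{\i}nez and Peris extended the theorems of Ansari and Le\'on-M\"uller to $\F$-hypercyclicity and $\F$-recurrence, for all Furstenberg families $\F$ with the cut-shift-and-paste property. Results of this kind say that an orbit keeps its behaviour when time is restricted to a Bohr set. We show that, for $\F$-hypercyclic vectors in any topological vector space, time may be restricted to any translate of the difference set of any piecewise syndetic set. In particular, the product of a hypercyclic operator with an arbitrary minimal system is topologically transitive, a fact that was known for distal systems. The proof rests on the Borsuk-Ulam theorem for cyclic groups. We also pass from distal to point-distal weights in the Le\'on-M\"uller theorem, and we show that $\F$-recurrence survives restriction to any $\mathrm{IP}^*$-set.
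\end{abstract}

\section{Introduction}

Dense orbits of linear operators are remarkably robust. By Ansari \cite{Ans95}, an operator $T$ has the same hypercyclic vectors as its powers $T^p$, and by Le\'on-Saavedra and M\"uller \cite{LeMu04} it has the same hypercyclic vectors as its rotations $\lambda T$, $|\lambda|=1$. Shkarin \cite{Shk08} unified the two results: if $x$ is hypercyclic and $g$ generates a compact group $G$, then the points $(T^nx,g^n)$ are dense in $X\times G$. Bayart and Costakis \cite{BC14} went on to rotations with polynomial phases. Bonilla, Grosse-Erdmann, L\'opez-Mart\'{\i}nez and Peris \cite[Theorems 8.7 and 8.8]{BGLP} then established Ansari- and Le\'on-M\"uller-type theorems for $\F$-recurrence and $\F$-hypercyclicity. It is these theorems that we set out to strengthen.

We first fix the setting. In all that follows, $X\neq\{0\}$ is a real or complex Hausdorff topological vector space and $T\in L(X)$ is a continuous linear operator. For $x\in X$ and $U,V\subset X$ we write
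\[
N(x,U)=\{n\geq 0: T^nx\in U\},\qquad N(U,V)=\{n\geq 0: T^n(U)\cap V\neq\varnothing\},
\]
and we use the same notation for other maps. A map is topologically transitive if $N(U,V)\neq\varnothing$ for all non-empty open sets $U,V$. For $A\subset\N_0$ and $n\geq0$ we put $A-n=\{m\geq 0:m+n\in A\}$, while $A-A=\{a-a':a,a'\in A\}\subset\Z$ is the difference set of $A$. The set $A$ is syndetic if it is infinite with bounded gaps, thick if it contains arbitrarily long intervals, and piecewise syndetic if it is the intersection of a syndetic and a thick set. A Bohr set is a set of the form $\{n:\max_{j\leq d}|\lambda_j^n-1|<\varepsilon\}$ with $|\lambda_j|=1$ and $\varepsilon>0$.

A Furstenberg family is a non-empty family $\F$ of non-empty subsets of $\N_0$ that is closed under taking supersets. A vector $x$ is $\F$-hypercyclic if $N(x,U)\in\F$ for all non-empty open sets $U$, and it is $\F$-recurrent if this holds for all neighbourhoods $U$ of $x$.

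\begin{definition}[\cite{BGLP}]
A Furstenberg family $\F$ has the \textit{cut-shift-and-paste property} (CuSP) if $\bigcup_{j=1}^q(n_j+A\cap I_j)\in\F$ whenever $A\in\F$, $\N_0=I_1\cup\dots\cup I_q$ and $n_1,\ldots,n_q\in\N_0$.
\end{definition}

Examples are the infinite sets, the syndetic sets, and the sets of positive lower, upper, or upper Banach density \cite[Lemma 4.1]{BGLP}. The last three families define frequent, upper frequent and reiterative hypercyclicity.

The strongest extensions of the theorems of \cite{BGLP} that we know of are due to Li, Ruan and Yang. In \cite{LRY1} they prove that, on complex F-spaces and for families with CuSP, $\F$-hypercyclic vectors are preserved by every bounded sequence of weights whose $\omega$-limit set under the shift is distal and omits the zero sequence; for chaotic operators, distality may be replaced by minimality. They combine Shkarin's theorem, by which hypercyclic operators are weakly scattering, with the theorem of Huang and Ye \cite{HY12} that weakly scattering systems are disjoint from minimal distal systems. In \cite{LRY2} they obtain a corresponding result on distal weights for $\F$-recurrence. Thus, for general operators and families, the known results reach as far as distal systems.

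Our main result, Theorem \ref{t-main}, concerns arbitrary minimal systems. In combinatorial terms it reads as follows. \textit{If $\F$ has CuSP and $x$ is $\F$-hypercyclic, then
\begin{equation}\label{eq-main}
N(x,U)\cap(A-A+k)\in\F
\end{equation}
for every non-empty open set $U$, every piecewise syndetic set $A$ and every $k\in\Z$.} The choices $A=p\N_0$ and $A=\{n\geq0:|\lambda^n-1|<\varepsilon\}$, with $k=0$, give the two parts of \cite[Theorem 8.8]{BGLP}. In addition we prove the following.
\begin{itemize}
\item[--] Every hypercyclic operator is \textit{scattering} in the sense of \cite{BHM00}: its product with any minimal system is topologically transitive (Theorem \ref{t-scat}).
\item[--] For frequent, upper frequent and reiterative hypercyclicity, \eqref{eq-main} holds for all sets $A$ of positive upper Banach density (Corollary \ref{c-dens}).
\item[--] The theorem of \cite{LRY1} on distal weights holds for point-distal ones, such as the Thue-Morse signs, and on all topological vector spaces (Corollary \ref{c-weights}).
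\item[--] For $\F$-recurrence, time may be restricted to any $\mathrm{IP}^*$-set, which is best possible (Theorem \ref{t-rec}).
\end{itemize}

If the difference set of a syndetic set always contained a Bohr set, then \eqref{eq-main} could be derived from Shkarin's theorem. Whether it does is Katznelson's question \cite{Kat01}, a long-standing open problem, see \cite{GKR22}, \cite{Gre26}. Our proof bypasses this question and does not decide it. The difficulty lies with the hypercyclic operators that are not weakly mixing, which exist even on Hilbert space \cite{DR09}, \cite{BM07}. Ansari used the connectedness of the set of vectors $P(T)x$, where $P$ is a non-zero polynomial, and Shkarin used its simple connectedness. We will map spheres of high dimension into this set and apply a Borsuk-Ulam theorem. The use of such theorems for colouring problems goes back to Lov\'asz \cite{Lov78}; closest in spirit to our work are the proofs of extreme amenability of $L_0$-groups by Farah and Solecki \cite{FS08} and Sabok \cite{Sab12}.

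The maps on spheres are constructed in Section \ref{s-cycles}. In Section \ref{s-min} they are applied to colourings of the integers and to minimal systems. Section \ref{s-ip} deals with $\mathrm{IP}^*$-sets and point-distal systems. General Furstenberg families enter only in Section \ref{s-fam}, where we also record a problem that remains open (Question \ref{q1}). Background on linear dynamics can be found in \cite{BaMa09} and \cite{GrPe11}.

\section{Hypercyclic vectors and cycles of polynomials}\label{s-cycles}

Two facts about a hypercyclic vector $x$ will be used repeatedly. First, every tail of its orbit is dense, because $X$ is Hausdorff and has no isolated points. Secondly, by a theorem of Wengenroth \cite{Wen03}, see also \cite[Lemma 12.13]{GrPe11}, the operator $P(T)$ has dense range for every non-zero polynomial $P$. Hence $P(T)x$ is again hypercyclic.

Let $\Pol$ be the set of non-zero polynomials in the variable $z$ with non-negative real coefficients. It is closed under sums, products and convex combinations. We call a map into $\Pol$ continuous if its degree is locally bounded and its coefficients are continuous. We call $K\subset\Pol$ compact if it has bounded degree and is compact for the topology of the coefficients. For such a set the map $K\times X\to X$, $(P,y)\mapsto P(T)y$, is continuous. We denote by $K/K$ the set of rational functions $v/u$ with $u,v\in K$.

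The monomials are joined by the continuous path $\Gamma:[0,\infty)\to\Pol$,
\[
\Gamma(j+\theta)=z^j\big((1-\theta)+\theta z\big),\qquad j\in\N_0,\ 0\leq\theta\leq 1.
\]
The first lemma shows that the recurrence of $x$ provides shortcuts along $\Gamma$, and that these can be chosen to depend continuously on their end points.

\begin{lemma}\label{l-path}
Let $x$ be hypercyclic for $T$, let $W$ be an open neighbourhood of $x$, and let $k\geq1$. Then there are a compact set $K\subset\Pol$, with $P(T)x\in W$ for all $P\in K$, and a number $p_0$ with the following property. For every integer $p\geq p_0$ there is a continuous map
\[
H:\{(s,s'):0\leq s\leq s'\leq kp\}\times[0,p]\to\Pol
\]
such that
\begin{itemize}
\item[\rm (a)] $H(s,s',0)=\Gamma(s)$, and $H(s,s',t)=\Gamma(s')$ for $t\geq p/4$;
\item[\rm (b)] $H(s,s,t)=\Gamma(s)$ for all $t$;
\item[\rm (c)] $H(s,s',t')/H(s,s',t)\in K/K$ whenever $|t-t'|\leq1$.
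\end{itemize}
\end{lemma}

\begin{proof}
Choose a balanced $0$-neighbourhood $W_0$ with $x+W_0\subset W$, and then $n\geq 40k$ with $T^nx-x\in W_0$. Every polynomial $P$ in the segment
\[
L=\{(1-\theta)+\theta z^n:0\leq\theta\leq1\}
\]
satisfies $P(T)x\in W$. With $\chi(\theta)=\max(0,2\theta-1)$ we define a second continuous path,
\[
\Gamma_n\big(n(j+\theta)\big)=z^{nj}\big((1-\chi(\theta))+\chi(\theta)z^n\big),\qquad j\in\N_0,\ 0\leq\theta\leq1.
\]
Since $\chi$ vanishes on $[0,\frac12]$, we have $\Gamma_n(\sigma)\in z^{nj}L$ for $nj\leq\sigma\leq nj+\frac32n$. Therefore
\begin{equation}\label{eq-top}
\Gamma_n(\sigma')/\Gamma_n(\sigma)\in L/L\quad\text{if }|\sigma-\sigma'|\leq n/2.
\end{equation}
The two paths are connected by the homotopy
\[
G(\sigma,\tau)=(1-\tau)\Gamma(\sigma)+\tau\Gamma_n(\sigma)\in\Pol,\qquad (\sigma,\tau)\in[0,\infty)\times[0,1],
\]
which satisfies $G(\sigma+n,\tau)=z^nG(\sigma,\tau)$.

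Let $R=[0,2n]\times[0,1]$ and $w\in R$. As $G(w)(T)x$ is hypercyclic, there are $j_w\geq0$ and a compact neighbourhood $R_w$ of $w$ in $R$ such that $T^{j_w}G(w')(T)x\in W$ for all $w'\in R_w$. Select finitely many sets $R_w$ whose relative interiors cover $R$, and let $K$ be the union of $L$ and the corresponding sets $z^{j_w}G(R_w)$. Then $K$ is compact, and $P(T)x\in W$ for $P\in K$. By Lebesgue's covering lemma there is $\delta\in(0,1]$ such that any two points of $R$ at distance at most $\delta$ lie in one of the selected sets. Any two points of $[0,\infty)\times[0,1]$ at distance at most $\delta$ can be moved into $R$ by a common translation by a multiple of $(n,0)$, and this does not change the quotient of the values of $G$. Hence
\begin{equation}\label{eq-near}
G(w')/G(w)\in K/K\quad\text{if }|w-w'|\leq\delta.
\end{equation}

Put $p_0=20/\delta$ and let $p\geq p_0$. Given $0\leq s\leq s'\leq kp$, let $h=\min(1,s'-s)$. Let $\gamma=\gamma_{s,s'}$ be the path that takes the values
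\[
(s,0),\quad (s,h),\quad (s,h),\quad (s',h),\quad (s',h),\quad (s',0)
\]
at the times $0,\frac{p}{20},\frac{2p}{20},\ldots,\frac{5p}{20}$, is affine in between, and is constant on $[\frac p4,p]$. Then $H(s,s',t)=G(\gamma_{s,s'}(t))$ is continuous and satisfies (a) and (b).

The three moves of $\gamma$ are separated by pauses of length $p/20\geq1$. So if $|t-t'|\leq1$, then at most one move contributes to $\gamma(t')-\gamma(t)$. Suppose that this is the horizontal move and that $s'-s>1$. Then $\gamma(t)$ and $\gamma(t')$ lie on the line $\tau=1$, at distance at most $20k\leq n/2$, and (c) follows from \eqref{eq-top}. In all other cases $|\gamma(t)-\gamma(t')|\leq20/p\leq\delta$, and (c) follows from \eqref{eq-near}.
\end{proof}

Next we want to share such paths among $p$ participants, in a way that depends continuously and symmetrically on a point of a large sphere. The picture is that of necklace splitting, see Alon \cite{Alo87}. What matters here is that the number $M$ of pieces per participant does not depend on $p$. Given $r\geq1$ and $p\geq2$ we write
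\[
\Sp=\{\xi\in\C^{rp}:\|\xi\|_2=1\},\qquad \zeta=e^{2\pi i/p},\qquad M=8r.
\]

\begin{lemma}\label{l-share}
There are continuous functions $a_l,b_l,\Lambda_l:\Sp\to[0,p]$, $1\leq l\leq M$, such that, for all $\xi\in\Sp$,
\begin{itemize}
\item[\rm (a)] $0\leq b_l(\xi)-a_l(\xi)\leq1$ and $\Lambda_l(\zeta\xi)=\Lambda_l(\xi)$ for every $l$;
\item[\rm (b)] $\Lambda_l(\xi)>p/4$ for some $l$;
\item[\rm (c)] for every $l$, the (possibly empty) intervals $[a_l(\zeta^j\xi),b_l(\zeta^j\xi))$, $0\leq j<p$, are pairwise disjoint, and their union is $[0,\Lambda_l(\xi))$.
\end{itemize}
\end{lemma}

\begin{proof}
Call an entry of a vector in $\R^p$ simple if it differs from all the other entries, and let $Z$ be the set of vectors with fewer than $p/2$ simple entries. A vector with $q$ simple entries takes at most $q+(p-q)/2$ values. Thus $Z$ lies in a finite union of linear subspaces of dimension less than $3p/4$. Consequently $Z^M\subset(\R^p)^M$ lies in a finite union of subspaces $L_\nu$ of codimension greater than $Mp/4=2rp>\dim\Sp$.

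Let $\mathcal H$ be the finite-dimensional space of $M$-tuples $f=(f_1,\ldots,f_M)$ of real polynomials of degree less than $p$ on $\C^{rp}=\R^{2rp}$, and consider
\[
\Phi:\mathcal H\times\Sp\to(\R^p)^M,\qquad \Phi(f,\xi)=\big((f_l(\zeta^j\xi))_{0\leq j<p}\big)_{1\leq l\leq M}.
\]
The $p$ points $\zeta^j\xi$ are distinct, so the linear map $\Phi(\cdot,\xi)$ is onto by interpolation. Hence $\Phi$ is a submersion, and each $\Phi^{-1}(L_\nu)$ is a smooth manifold of dimension less than $\dim\mathcal H$. Its projection to $\mathcal H$ is therefore a Lebesgue null set. We fix some $f$ outside these null sets. Then, for every $\xi\in\Sp$, there is some $l$ for which $(f_l(\zeta^j\xi))_{0\leq j<p}$ has at least $p/2$ simple entries.

For $\eta>0$ put
\[
d_l(\xi)=\min\Big(1,\frac1\eta\min_{0<j<p}|f_l(\xi)-f_l(\zeta^j\xi)|\Big),\qquad \Lambda_l(\xi)=\sum_{j=0}^{p-1}d_l(\zeta^j\xi).
\]
As $\eta$ decreases to $0$, $\Lambda_l(\xi)$ increases to the number of simple entries of $(f_l(\zeta^j\xi))_j$. The open sets $\{\max_l\Lambda_l>p/4\}$ thus increase to $\Sp$, and by compactness we can fix $\eta$ so that (b) holds. Finally, let
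\[
a_l(\xi)=\sum_{\substack{0<j<p\\ f_l(\zeta^j\xi)<f_l(\xi)}}d_l(\zeta^j\xi),\qquad b_l(\xi)=a_l(\xi)+d_l(\xi).
\]
These functions are continuous because $d_l(\zeta^j\xi)=0$ whenever $0<j<p$ and $f_l(\zeta^j\xi)=f_l(\xi)$. Assertion (a) is clear. The non-empty intervals in (c) are those that belong to simple entries. When they are listed by increasing value of $f_l(\zeta^j\xi)$, the first one starts at $0$, each further one starts where its predecessor ends, and their total length is $\Lambda_l(\xi)$.
\end{proof}

Together the two lemmas yield a large family of cycles $F(\xi),F(\zeta\xi),\ldots,F(\zeta^{p-1}\xi)$ of polynomials in which each step is almost multiplication by $z^k$.

\begin{theorem}\label{t-cycle}
Let $x$ be hypercyclic for $T$, let $W$ be an open neighbourhood of $x$, and let $k,r\geq1$. Then there are a prime $p$ and a continuous map $F:\Sp\to\Pol$ on the unit sphere of $\C^{rp}$ with the following property. For every $\xi\in\Sp$ there are $u,v\in\Pol$ such that
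\[
u(T)x\in W,\qquad v(T)x\in W,\qquad u\,F(\zeta\xi)=z^k\,v\,F(\xi).
\]
\end{theorem}

\begin{proof}
Let $W_1=W$. If the open neighbourhood $W_l$ of $x$ has been defined, we apply Lemma \ref{l-path} to it, call the resulting compact set $K_l$, and put
\[
W_{l+1}=\{y\in X:P(T)y\in W_l\text{ for all }P\in K_l\}.
\]
This set contains $x$, and it is open because $K_l$ is compact. After $M=8r$ steps we have
\begin{equation}\label{eq-prod}
(P_1\cdots P_M)(T)x\in W\quad\text{whenever }P_1\in K_1,\ldots,P_M\in K_M.
\end{equation}
Only now do we choose the prime $p$, so large that Lemma \ref{l-path} provides maps $H_1,\ldots,H_M$ for $K_1,\ldots,K_M$.

Let $a_l,b_l,\Lambda_l$ be given by Lemma \ref{l-share}, and set
\[
\rho_l=\max\Big(0,\Lambda_l-\frac p4\Big),\qquad s_l=kp\,\frac{\rho_1+\dots+\rho_l}{\rho_1+\dots+\rho_M}.
\]
The denominator never vanishes. So $0=s_0\leq s_1\leq\dots\leq s_M=kp$ are continuous functions on $\Sp$ that are invariant under multiplication by $\zeta$. Writing $h_l(\xi,t)=H_l(s_{l-1}(\xi),s_l(\xi),t)$, we have
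\[
h_l(\xi,0)=\Gamma(s_{l-1}(\xi)),\qquad h_l(\xi,\Lambda_l(\xi))=\Gamma(s_l(\xi)).
\]
Indeed, if $\Lambda_l(\xi)>p/4$ this is Lemma \ref{l-path}(a); otherwise $s_l(\xi)=s_{l-1}(\xi)$, and it is Lemma \ref{l-path}(b). Define continuous maps $P_-,P_+:\Sp\to\Pol$ by
\[
P_-(\xi)=\prod_{l=1}^Mh_l(\xi,a_l(\xi)),\qquad P_+(\xi)=\prod_{l=1}^Mh_l(\xi,b_l(\xi)).
\]
By Lemma \ref{l-path}(c), Lemma \ref{l-share}(a) and \eqref{eq-prod}, for each $\xi$ there are $u,v\in\Pol$ with
\begin{equation}\label{eq-uv}
P_-(\xi)/P_+(\xi)=v/u,\qquad u(T)x\in W,\quad v(T)x\in W.
\end{equation}
Since $h_l(\zeta\xi,t)=h_l(\xi,t)$, Lemma \ref{l-share}(c) makes the following product telescope:
\[
\prod_{j=0}^{p-1}\frac{P_+(\zeta^j\xi)}{P_-(\zeta^j\xi)}=\prod_{l=1}^M\frac{h_l(\xi,\Lambda_l(\xi))}{h_l(\xi,0)}=\frac{\Gamma(kp)}{\Gamma(0)}=z^{kp}.
\]
In other words, the rational functions $c(\xi)=P_+(\xi)/(z^kP_-(\xi))$ satisfy $\prod_{j=0}^{p-1}c(\zeta^j\xi)=1$.

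We now borrow the formula from the usual proof of Hilbert's Theorem 90. With $\Pi(\xi)=\prod_{j=0}^{p-1}z^kP_-(\zeta^j\xi)$, let
\[
F(\xi)=\Pi(\xi)\sum_{m=0}^{p-1}\ \prod_{j=0}^{m-1}c(\zeta^j\xi)=\sum_{m=0}^{p-1}\ \prod_{j=0}^{m-1}P_+(\zeta^j\xi)\prod_{j=m}^{p-1}z^kP_-(\zeta^j\xi).
\]
The second expression shows that $F$ is a continuous map into $\Pol$. From the first one and $\Pi(\zeta\xi)=\Pi(\xi)$ we get
\[
c(\xi)F(\zeta\xi)=\Pi(\xi)\sum_{m=1}^{p}\ \prod_{j=0}^{m-1}c(\zeta^j\xi)=F(\xi),
\]
because the products for $m=p$ and for $m=0$ both equal $1$. In view of \eqref{eq-uv}, this is the required identity.
\end{proof}

\section{Hypercyclicity, colourings, and minimal systems}\label{s-min}

We will use the Borsuk-Ulam theorem in the form given by Dold \cite{Dol83}: \textit{if a non-trivial finite group acts freely on two spheres of dimensions $d$ and $d'$, and if there is a continuous equivariant map from the first to the second, then $d\leq d'$.}

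\begin{theorem}\label{t-colour}
Let $T\in L(X)$ be hypercyclic, let $U,V\subset X$ be non-empty open sets, and let $\N_0=A_1\cup\dots\cup A_r$. Then some $A_i$ contains two integers $n<m$ with $m-n\in N(U,V)$.
\end{theorem}

\begin{proof}
Choose a hypercyclic vector $x\in U$ and $k\geq1$ with $T^kx\in V$. Let $p$ and $F:\Sp\to\Pol$ be given by Theorem \ref{t-cycle} for $W=U\cap T^{-k}(V)$, $k$ and $r$. Since every tail of the orbit of $x$ is dense, the closed sets
\[
C_i=\bigcap_{N\geq0}\overline{\{T^nx:n\in A_i,\ n\geq N\}},\qquad 1\leq i\leq r,
\]
cover $X$. Hence the closed sets $E_i=\{\xi\in\Sp:F(\xi)(T)x\in C_i\}$ cover $\Sp$.

Let $g:\Sp\to\R^r$ have the coordinates $g_i(\xi)=\operatorname{dist}(\xi,E_i)$, with $g_i=1$ if $E_i$ is empty. The continuous map
\[
\Psi(\xi)=\big(g(\zeta^{j+1}\xi)-g(\zeta^j\xi)\big)_{0\leq j<p}
\]
takes values in the space $\{(w_j)_j\in(\R^r)^p:\sum_jw_j=0\}$, and it intertwines multiplication by $\zeta$ with the cyclic shift. As $p$ is prime, the cyclic shift defines a free action of $\Z/p\Z$ on the unit sphere of that space. This sphere has dimension $r(p-1)-1<\dim\Sp$. By Dold's theorem $\Psi$ has a zero $\xi$, for otherwise $\Psi/\|\Psi\|$ would be an equivariant map between the two spheres. Choose $i$ with $\xi\in E_i$. Then $g_i(\zeta\xi)=g_i(\xi)=0$, so that $\zeta\xi\in E_i$ as well.

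Thus $P=F(\xi)$ and $Q=F(\zeta\xi)$ satisfy $P(T)x,Q(T)x\in C_i$, and $uQ=z^kvP$ for some $u,v\in\Pol$ with $u(T)x,v(T)x\in W$. The open set
\[
\{y\in X:u(T)y\in U,\ T^kv(T)y\in V\}
\]
contains $x$. Since $P(T)x$ is hypercyclic, it also contains $T^jP(T)x$ for some $j\geq0$. For the operator $R=T^ju(T)$ this means that
\[
RP(T)x\in U,\qquad RQ(T)x=T^kv(T)T^jP(T)x\in V.
\]
By the continuity of $R$ and the definition of $C_i$ there are $n<m$ in $A_i$ with $RT^nx\in U$ and $RT^mx\in V$. Since $T^{m-n}(RT^nx)=RT^mx$, the proof is complete.
\end{proof}

By a minimal system $(Y,S)$ we mean a continuous map $S$ on a non-empty compact metric space $Y$ all of whose orbits are dense. Such a map is surjective, and every point $y\in Y$ is uniformly recurrent, that is, $N(y,O)$ is syndetic for each neighbourhood $O$ of $y$. The passage from colourings to products is a standard one.

\begin{theorem}\label{t-scat}
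Let $T\in L(X)$ be hypercyclic. Let $S$ be a topologically transitive continuous map on a topological space $Y$ that has a dense set of uniformly recurrent points. Then $T\times S$ is topologically transitive. In particular, this holds for every minimal system $(Y,S)$.
\end{theorem}

\begin{proof}
Let $U,U'\subset X$ and $O,O'\subset Y$ be non-empty open sets. Choose $k\geq0$ such that $O_1=O\cap S^{-k}(O')$ is non-empty, and a uniformly recurrent point $y\in O_1$. Finitely many of the sets $A_j=N(y,O_1)-j$, $j\geq0$, cover $\N_0$. Since $T^{-k}(U')\neq\varnothing$, Theorem \ref{t-colour} gives $n<m$ in some $A_j$ with $m-n\in N(U,T^{-k}(U'))$. We also have $m-n\in N(O_1,O_1)$. Hence $m-n+k\in N(U,U')\cap N(O,O')$.
\end{proof}

Birkhoff's transitivity theorem turns this into a purely linear statement.

\begin{corollary}
Let $T$ and $S$ be hypercyclic operators on Fr\'echet spaces. If $S$ has a dense set of uniformly recurrent vectors, then $T\oplus S$ is hypercyclic.
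\end{corollary}

For Furstenberg families we need a version of Theorem \ref{t-scat} that refers to a prescribed hypercyclic vector and is uniform in time.

\begin{lemma}\label{l-cover}
Let $x$ be hypercyclic for $T$, let $(Y,S)$ be a minimal system, and let $U\subset X$ and $O,V\subset Y$ be non-empty open sets. Then there is a finite set $J\subset N(x,U)$ such that
\[
\N_0=\bigcup_{m\in J}\big(N(O,V)-m\big).
\]
\end{lemma}

\begin{proof}
By minimality and compactness, $Y=\bigcup_{j=0}^qS^{-j}(O)$ for some $q$. By Theorem \ref{t-scat} the open sets
\[
\Omega_j=\bigcup_{n\geq0}(T\times S)^{-n}\big(U\times S^{-j}(V)\big),\qquad 0\leq j\leq q,
\]
are dense in $X\times Y$, so their intersection is open and non-empty. As $x$ is hypercyclic and $S$ is surjective, the intersection contains a point of the form $(T^Nx,S^Ny)$, and then it contains $(x,y)$. So there are $m_0,\ldots,m_q\in N(x,U)$ with $S^{m_j+j}y\in V$ for all $j$.

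Now let $n\geq0$. Write $y=S^ny'$, and choose $j\leq q$ with $S^jy'\in O$. Then $S^{n+m_j}(S^jy')=S^{m_j+j}y\in V$, that is, $n+m_j\in N(O,V)$.
\end{proof}

\begin{corollary}\label{c-generic}
Let $x$ be hypercyclic for $T$, let $U\subset X$ be a non-empty open set, and let $(Y,S)$ be a minimal system. Then $\{S^ny:n\in N(x,U)\}$ is dense in $Y$ for a residual set of points $y\in Y$. In particular, if $X$ is second countable, then $(x,y)$ has a dense orbit under $T\times S$ for a residual set of points $y\in Y$.
\end{corollary}

\begin{proof}
The union in Lemma \ref{l-cover} contains $0$, so $N(x,U)$ meets every set $N(O,V)$. This means that the open set $\bigcup_{n\in N(x,U)}S^{-n}(V)$ is dense in $Y$. Now let $V$, and for the second claim also $U$, run through a countable base.
\end{proof}

\begin{remark}\label{r-notall}
In general one cannot have the conclusion for all $y\in Y$. There are mixing operators that are not reiteratively hypercyclic \cite[Theorem 13]{BMPP16}. For a hypercyclic vector $x$ of such an operator, some set $N(x,U)$ has upper Banach density zero. Its complement is then thickly syndetic, which means that it contains intervals of any given length at a syndetic set of positions. By Huang and Ye \cite{HY05}, every thickly syndetic set contains a set $N(y,V)$, where $y$ is a point and $V$ a non-empty open set in some minimal system.
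\end{remark}

\section{$\mathrm{IP}^*$-sets and distal points}\label{s-ip}

We now describe a class of minimal systems in which no point is exceptional. A subset of $\N_0$ is an IP-set if it contains all finite sums of distinct terms of some strictly increasing sequence of positive integers, and it is an $\mathrm{IP}^*$-set if it meets every IP-set.

We need some facts about the compact semigroup $\beta\N_0$ of ultrafilters on $\N_0$, see \cite{HS12}. Its addition is given by
\[
B\in\fq+\fp\iff\{m\geq0:B-m\in\fp\}\in\fq,
\]
and $\fq\mapsto\fq+\fp$ is continuous. Every non-empty compact subsemigroup contains an idempotent (Ellis-Numakura), and every member of a non-principal idempotent is an IP-set (Galvin-Glazer). Consequently an $\mathrm{IP}^*$-set that contains $0$ belongs to every idempotent.

For an open neighbourhood $U$ of a vector $x$, let $\mathcal W(x,U)$ be the family of finite intersections of the sets $T^{-n}(U)$, $n\in N(x,U)$. It is a countable family of open neighbourhoods of $x$, and it contains $U$. The next proof is a variant of the argument that Li, Ruan and Yang \cite[Theorem 2.3]{LRY2} use for distal points.

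\begin{lemma}\label{l-ip}
Let $U$ be an open neighbourhood of $x\in X$, and let $B$ be an $\mathrm{IP}^*$-set with $0\in B$. Then there are $W\in\mathcal W(x,U)$ and a finite set $J\subset N(x,U)$ such that
\[
N(x,W)\subset\bigcup_{m\in J}(B-m).
\]
\end{lemma}

\begin{proof}
Let $\Sigma$ be the compact set of ultrafilters that contain $N(x,W)$ for all $W\in\mathcal W(x,U)$. For such a set $W$ and $m\in N(x,W)$ we have $T^{-m}(W)\in\mathcal W(x,U)$ and $N(x,W)-m=N(x,T^{-m}(W))$. It follows that $\Sigma$ is a semigroup.

Suppose that the assertion fails. Then the sets $N(x,W)$, $W\in\mathcal W(x,U)$, together with the complements of the sets $B-m$, $m\in N(x,U)$, have the finite intersection property. So there is some $\fp\in\Sigma$ with $B-m\notin\fp$ for all $m\in N(x,U)$. The compact semigroup $\Sigma+\fp$ contains an idempotent $\fq+\fp$, where $\fq\in\Sigma$. Then $B\in\fq+\fp$, that is, $\{m:B-m\in\fp\}\in\fq$. But this set is disjoint from $N(x,U)\in\fq$, a contradiction.
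\end{proof}

A point $y$ of a compact metric system is distal if it is not proximal to any other point of its orbit closure. By \cite[Theorem 9.11]{Fur81} this holds if and only if $N(y,V)$ is an $\mathrm{IP}^*$-set for every neighbourhood $V$ of $y$. We call a minimal system \textit{point-distal} if its distal points form a residual set. For homeomorphisms, one distal point is enough for this \cite{Ell73}.

The following result parallels the theorem of Blanchard, Host and Maass \cite{BHM00} that compact scattering systems are disjoint from minimal distal systems.

\begin{theorem}\label{t-pd}
Let $x$ be hypercyclic for $T$, and let $(Y,S)$ be a point-distal minimal system. Then $(x,y)$ has a dense orbit under $T\times S$ for every $y\in Y$.
\end{theorem}

\begin{proof}
Let $U\subset X$ and $V\subset Y$ be non-empty open sets. We have to show that the sets $S^{-m}(V)$, $m\in N(x,U)$, cover $Y$. Replacing $U$ and $V$ by $T^{-n}(U)$ and $S^{-n}(V)$ for some $n\in N(x,U)$, we may assume that $x\in U$.

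Let $V_0$ be a non-empty open set with $\overline{V_0}\subset V$. Since $\mathcal W(x,U)$ is countable, Corollary \ref{c-generic} and Baire's theorem give a distal point $y_0\in V_0$ such that $\{S^ny_0:n\in N(x,W)\}$ is dense in $Y$ for all $W\in\mathcal W(x,U)$. We apply Lemma \ref{l-ip} to $B=N(y_0,V_0)$. For the resulting $W$ and $J$, the closed set $\bigcup_{m\in J}S^{-m}(\overline{V_0})$ contains $S^ny_0$ for all $n\in N(x,W)$. It is therefore all of $Y$.
\end{proof}

\section{$\F$-hypercyclicity and $\F$-recurrence}\label{s-fam}

It remains to bring in Furstenberg families. Cutting and shifting return sets is an idea of Bayart and Matheron \cite[Section 6.3.3]{BaMa09}, which was developed in \cite{BGLP} and \cite{LRY1}. We use CuSP in the following form: for $E\subset\N_0$ and a finite set $J\subset\N_0$,
\begin{equation}\label{eq-cusp}
A\in\F,\quad A\subset\bigcup_{m\in J}(E-m)\quad\Longrightarrow\quad E\in\F.
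\end{equation}
Indeed, the sets $I_m=(E-m)\cup(\N_0\setminus A)$, $m\in J$, cover $\N_0$, and $m+A\cap I_m\subset E$.

Here is our main result.

\begin{theorem}\label{t-main}
Let $X$ be a topological vector space, $T\in L(X)$, and let $x$ be an $\F$-hypercyclic vector, where $\F$ is a Furstenberg family with CuSP. Let $U\subset X$ be a non-empty open set. Then
\begin{itemize}
\item[\rm (a)] $N(x,U)\cap N(O,V)\in\F$ for every minimal system $(Y,S)$ and all non-empty open sets $O,V\subset Y$;
\item[\rm (b)] $N(x,U)\cap(A-A+k)\in\F$ for every piecewise syndetic set $A\subset\N_0$ and every $k\in\Z$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The vector $x$ is hypercyclic because $\varnothing\notin\F$. Let $J$ be given by Lemma \ref{l-cover}. The set $W=\bigcap_{m\in J}T^{-m}(U)$ is an open neighbourhood of $x$, so $N(x,W)\in\F$. For every $n\in N(x,W)$ there is $m\in J$ with $n+m\in N(O,V)$, and then also $n+m\in N(x,U)$. Now apply \eqref{eq-cusp}.

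(b) Let $S$ be the shift on $\{0,1\}^{\Z}$, $(Sy)_n=y_{n+1}$, and let $Y_A$ be the closure of the set of all translates of the indicator function of $A$. Since $A$ is piecewise syndetic, $Y_A$ contains a point in which, for some $q$, every block of length $q$ contains a $1$. Let $Y$ be a minimal subsystem of the orbit closure of this point. The sets
\begin{equation}\label{eq-OV}
O=\{y\in Y:y_0=1\},\qquad V=\{y\in Y:y_{-k}=1\}
\end{equation}
are open and non-empty. If $n\in N(O,V)$, then $y_0=y_{n-k}=1$ for some $y\in Y_A$, whence $n-k\in A-A$. So (b) follows from (a).
\end{proof}

In any finite colouring of $\N_0$, one colour class is piecewise syndetic. For the family of infinite sets we thus obtain the following.

\begin{corollary}
Let $x$ be hypercyclic for $T$, and let $\N_0=A_1\cup\dots\cup A_r$. Then there is some $i$ such that $\{T^{m-n}x:n,m\in A_i,\ n<m\}$ is dense in $X$.
\end{corollary}

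\begin{remark}
Let us see how Theorem \ref{t-main}(b) contains \cite[Theorem 8.8]{BGLP}. For $A=p\N_0$ and $k=0$ it says that $p\cdot\{n\geq 0:(T^p)^nx\in U\}\in\F$. Under the hypothesis made there, that $E\in\F$ if and only if $pE\in\F$, the vector $x$ is then $\F$-hypercyclic for $T^p$. Next, let $|\lambda|=1$. Choose $\varepsilon>0$ and a non-empty open set $U_0$ with $\mu U_0\subset U$ for all scalars $\mu$ with $|\mu-1|<2\varepsilon$. The set $A=\{n\geq0:|\lambda^n-1|<\varepsilon\}$ is syndetic, and $(\lambda T)^nx\in U$ for all $n\in N(x,U_0)\cap(A-A)$. So $x$ is $\F$-hypercyclic for $\lambda T$. The converse implications are immediate for $T^p$ and follow by symmetry for $\lambda T$.
\end{remark}

For weakly mixing operators one can do without Section \ref{s-cycles}, and a simple ergodic argument covers many more sets $A$. We use the classical fact that $T$ is weakly mixing if and only if $N(U,U')$ is thick for all non-empty open sets $U,U'$, see \cite[Section 1.5]{GrPe11}.

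\begin{theorem}\label{t-wm}
If $T$ is weakly mixing, then Theorem \ref{t-main}\emph{(b)} holds for every set $A$ of positive upper Banach density.
\end{theorem}

\begin{proof}
Define $O$ and $V$ by \eqref{eq-OV}, this time with $Y=Y_A$. As before, $N(O,V)\subset A-A+k$. By Furstenberg's correspondence principle \cite[Lemma 3.17]{Fur81} and ergodic decomposition, there is an ergodic $S$-invariant probability measure $\mu$ on $Y_A$ with $\mu(V)=\mu(O)>0$.

Call a non-empty finite set $J\subset\N_0$ admissible if $U_J=\bigcap_{m\in J}T^{-m}(U)$ is non-empty. Put $V_J=\bigcup_{m\in J}S^{-m}(V)$, and let $\alpha\in(0,1]$ be the supremum of $\mu(V_J)$ over the admissible sets. If $J$ is admissible, then so is $J\cup(J+n)$ for all $n$ in the thick set $N(U_J,U_J)$. For these $n$ we get
\[
\alpha\geq2\mu(V_J)-\mu(V_J\cap S^{-n}(V_J)).
\]
By the mean ergodic theorem, the averages of $\mu(V_J\cap S^{-n}(V_J))$ over intervals whose lengths tend to infinity converge to $\mu(V_J)^2$. Hence $\alpha\geq2\mu(V_J)-\mu(V_J)^2$. It follows that $\alpha\geq2\alpha-\alpha^2$, so $\alpha=1$.

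Fix an admissible set $J$ with $\mu(V_J)>1-\mu(O)$. The orbit of $x$ meets $U_J$, so after a translation of $J$ we may assume that $J\subset N(x,U)$. For every $n\geq0$ the set $S^{-n}(V_J)$ meets $O$, which says that $\N_0=\bigcup_{m\in J}(N(O,V)-m)$. We conclude as in the proof of Theorem \ref{t-main}(a).
\end{proof}

\begin{corollary}\label{c-dens}
Let $x$ be frequently (upper frequently, reiteratively) hypercyclic for $T$. Let $A\subset\N_0$ have positive upper Banach density, let $k\in\Z$, and let $U\subset X$ be a non-empty open set. Then $N(x,U)\cap(A-A+k)$ has positive lower (upper, upper Banach) density.
\end{corollary}

\begin{proof}
It suffices to know that $T$ is weakly mixing. This is well known, see \cite{BMPP16}, and we recall the argument because it needs no assumption on $X$. For non-empty open sets $U_1,U_2$, the set $N(U_1,U_2)$ contains $j+((E-E)\cap\N_0)$, where $j\in N(U_1,U_2)$ and $E=N(x,U_1\cap T^{-j}(U_2))$. As $E$ has positive upper Banach density, $N(U_1,U_2)$ is syndetic by \cite[Proposition 3.19]{Fur81}. If $W$ is an open $0$-neighbourhood and $W_q=\bigcap_{j=0}^qT^{-j}(W)$, then
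\[
N(U_1,W)\supset N(U_1,W_q)+\{0,\ldots,q\},\qquad N(W,U_2)\supset N(W_q,T^{-q}(U_2))+\{0,\ldots,q\}.
\]
So $N(U_1,W)$ and $N(W,U_2)$ are thickly syndetic, and their intersection is thick. By linearity this intersection is contained in $N(U_1+W,U_2+W)$, and any two non-empty open sets contain sets of the form $U_1+W$ and $U_2+W$.
\end{proof}

By Griesmer \cite{Gri21}, the difference sets in this corollary need not contain any translate of a Bohr set.

We turn to weighted orbits. For a point $y$ in a compact system, $\omega(y)$ denotes the set of cluster points of the sequence $(S^ny)_n$.

\begin{theorem}\label{t-pdF}
Let $\F$ be a Furstenberg family with CuSP, and let $x$ be $\F$-hypercyclic for $T$. Let $S$ be a continuous map on a compact metric space $Y$, and let $y\in Y$ be such that $\omega(y)$ is a union of point-distal minimal subsystems. If an open set $\Omega\subset X\times Y$ meets $X\times Z$ for each of these subsystems $Z$, then
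\[
\{n\geq0:(T^nx,S^ny)\in\Omega\}\in\F.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{t-pd}, the orbit of $(x,y')$ meets $\Omega$ for every $y'\in\omega(y)$. By continuity and compactness there are an open neighbourhood $W$ of $x$, open sets $V_1,\ldots,V_q$ covering $\omega(y)$, and $m_1,\ldots,m_q\geq0$ such that $(T\times S)^{m_j}(W\times V_j)\subset\Omega$ for all $j$. Choose $N$ such that $S^ny\in\bigcup_jV_j$ for $n>N$. The set $W'=W\setminus\{x,Tx,\ldots,T^Nx\}$ is open and non-empty, so $N(x,W')\in\F$. For every $n\in N(x,W')$ there is some $j$ with $(T^{n+m_j}x,S^{n+m_j}y)\in\Omega$, and \eqref{eq-cusp} applies.
\end{proof}

\begin{corollary}\label{c-weights}
In the situation of Theorem \ref{t-pdF}, let $f$ be a continuous scalar function on $Y$ that does not vanish identically on any of the subsystems $Z$, and let $\lambda_n=f(S^ny)$. Then $\{n\geq0:\lambda_nT^nx\in U\}\in\F$ for every non-empty open set $U\subset X$.
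\end{corollary}

\begin{proof}
Take $\Omega=\{(x',y')\in X\times Y:f(y')x'\in U\}$.
\end{proof}

A distal system is a union of minimal distal subsystems. Taking for $Y$ the orbit closure of a bounded sequence under the backward shift, and for $f$ the initial coordinate, we recover the theorem of \cite{LRY1} on distal weights, now without completeness or metrizability of $X$. The class of weights has also become strictly larger.

\begin{example}
A distal subshift over a finite alphabet is finite. Hence a finitely valued sequence with distal $\omega$-limit set is eventually periodic. On the other hand, the Thue-Morse subshift is minimal and point-distal, being a two-point group extension of an almost one-to-one extension of the dyadic odometer. So, if $s(n)$ is the sum of the binary digits of $n$, then
\[
\{n\geq0:(-1)^{s(n)}T^nx\in U\}\in\F
\]
for every family $\F$ with CuSP, every $\F$-hypercyclic vector $x$ and every non-empty open set $U$.
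\end{example}

Finally we come to recurrence, where the admissible sets of times can be determined exactly.

\begin{theorem}\label{t-rec}
Let $\F$ be a Furstenberg family with CuSP, let $x$ be $\F$-recurrent for $T$, and let $U$ be a neighbourhood of $x$.

\emph{(a)} If $B$ is an $\mathrm{IP}^*$-set with $0\in B$, then $N(x,U)\cap B\in\F$.

\emph{(b)} Let $(\lambda_n)_{n\geq0}$ be scalars such that $\lambda_0=1$ and $\{n\geq0:|\lambda_n-1|<\varepsilon\}$ is an $\mathrm{IP}^*$-set for all $\varepsilon>0$. Then $\{n\geq0:\lambda_nT^nx\in U\}\in\F$.
\end{theorem}

\begin{proof}
(a) We may assume that $U$ is open. Let $W$ and $J$ be given by Lemma \ref{l-ip}, and put $W'=W\cap\bigcap_{m\in J}T^{-m}(U)$, which is a neighbourhood of $x$. Then $N(x,W')\in\F$, and for each $n\in N(x,W')$ there is $m\in J$ with $n+m\in N(x,U)\cap B$. We conclude by \eqref{eq-cusp}.

(b) Choose $\varepsilon>0$ and a neighbourhood $U_0$ of $x$ with $\mu U_0\subset U$ whenever $|\mu-1|<\varepsilon$, and apply (a) to $U_0$ and $B=\{n\geq0:|\lambda_n-1|<\varepsilon\}$.
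\end{proof}

\begin{remark}
The sets $p\N_0$, and more generally Bohr sets, are $\mathrm{IP}^*$-sets, so the theorem contains \cite[Theorem 8.7]{BGLP}. If $\F$ consists of infinite sets, then by \eqref{eq-cusp} one may delete $0$ from any of its members, and the conditions $0\in B$ and $\lambda_0=1$ can be dropped. Thus (b) also contains the preservation statement in \cite[Theorem B]{LRY2}, where $(\lambda_n)_n$ is asymptotic to a distal sequence with initial value $1$. For the family of infinite sets, the $\mathrm{IP}^*$-condition is due to Li, Ruan and Yang \cite[Theorem A]{LRY2}, who also treat several other specific families. Their theorem, applied to the indicator function of $B$, shows that (a) fails for some recurrent vector as soon as $B$ is not an $\mathrm{IP}^*$-set.
\end{remark}

For hypercyclicity we have no such exact description. In particular, we do not know whether weak mixing is needed in Theorem \ref{t-wm}.

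\begin{question}\label{q1}
Let $x$ be hypercyclic for $T$, and let $A\subset\N_0$ have positive upper Banach density. Is $\{T^{m-n}x:n,m\in A,\ n<m\}$ necessarily dense in $X$?
\end{question}

\end{document}
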